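# A short proof of the Le Merdy–Reshmi theorem on commuting operators of polygonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Merdy and Reshmi proved a joint dilation theorem, a generalized von Neumann inequality, a joint similarity theorem and a polygonal functional calculus for commuting Hilbert space operators of polygonal type. We derive all four from one explicit factorization of a weighted Cauchy kernel. The factorization needs only Cauchy's formula, a geometric series and the parallelogram law.

## 1. The theorem

Let $H$ be a complex Hilbert space, $\mathbb D$ the open unit disc and $\mathbb T$ the unit circle. Write $R(z,T)=(z-T)^{-1}$. All polygons are open and convex.

An operator $T\in B(H)$ is *polynomially bounded* if there is a constant $K$ with $\|f(T)\|\le K\sup_{\mathbb D}|f|$ for all polynomials $f$. It has *polygonal type* if there are a nonempty finite set $E\subset\mathbb T$ and a constant $M\ge1$ such that
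$$
\sigma(T)\subset\mathbb D\cup E,\qquad \|R(z,T)\|\le \frac{M}{\delta(z)}\quad(|z|>1),\qquad\text{where }\delta(z)=\operatorname{dist}(z,E). \tag{1}
$$
The definition in [LR1] also asks that $\sigma(T)$ lie in the closure of a polygon, this closure meeting $\mathbb T$ exactly in $E$. We need only (1). Condition (1) persists when $E$ and $M$ are enlarged, so finitely many operators of polygonal type can be given the same $E$ and $M$.

A tuple $(T_1,\dots,T_d)$ is *jointly similar to contractions* if a single invertible $W$ satisfies $\|WT_kW^{-1}\|\le1$ for all $k$.

**Theorem** (Le Merdy–Reshmi [LR1, Theorem 4.2, Corollaries 4.3 and 4.4, Theorem 5.1]). *Let $T_1,\dots,T_d\in B(H)$ commute.*

**(A)** *Let $d\ge3$. Suppose that $T_1,\dots,T_{d-2}$ are polynomially bounded and of polygonal type, and that $(T_{d-1},T_d)$ is jointly similar to contractions. Then there are commuting unitaries $U_1,\dots,U_d$ on a Hilbert space $L$ and bounded maps $J:H\to L$, $Q:L\to H$ such that*
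$$
T_1^{n_1}\cdots T_d^{n_d}=QU_1^{n_1}\cdots U_d^{n_d}J\qquad(n_1,\dots,n_d\ge0).
$$
*Consequently there is a constant $C$ with $\|\phi(T_1,\dots,T_d)\|\le C\sup_{\mathbb D^d}|\phi|$ for all polynomials $\phi$. In particular, this holds for $d$ commuting contractions of which $d-2$ have polygonal type.*

**(B)** *If every $T_k$ is polynomially bounded and of polygonal type, then $(T_1,\dots,T_d)$ is jointly similar to contractions.*

**(C)** *Under the hypothesis of (B), there are a polygon $\Delta\subset\mathbb D$ and a constant $C$ with $\|\phi(T_1,\dots,T_d)\|\le C\sup_{\Delta^d}|\phi|$ for all polynomials $\phi$.*

### Previous proofs

The case $d=1$ of (B) and (C) is due to deLaubenfels [dL] and Franks–McIntosh [FM]. Commuting Ritt operators, the case $E=\{1\}$, were treated by Arrigoni and Le Merdy [AL].

The proof of (A) and (B) in [LR1] starts from Bouabdillah's square function theorem [B]. That theorem rests on the $H^\infty$-calculus on generalized Stolz domains [BL] and on a Franks–McIntosh decomposition for those domains. A shift dilation is then built from a mean ergodic decomposition of $H$ and two lemmas on the Taylor series of $\prod_{\xi\in E}(1-\bar\xi z)^{-1}$. Part (C) has a separate proof, which uses a decomposition of unity from [BL].

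Mondal, Palai and Ray [MPR] reprove some of these results using a transfer principle and the joint calculus of sectorial operators. The Banach space extension [LR2] again uses Franks–McIntosh decompositions.

### What is new

We give one short argument for (A), (B) and (C) that uses none of the tools just listed, and does not assume the case $d=1$. Beyond textbook functional analysis, the only result quoted is Andô's theorem, which handles the two general contractions in (A).

The idea is to move the pole of the Cauchy kernel from a point $z$ of the contour to a point outside the disc, at distance about $\delta(z)$ from it. By the resolvent estimate, this costs a bounded factor. After weighting, the new kernel has an explicit square root in the disc algebra, and polynomial boundedness applies directly to that square root. The dilation is then multiplication by $z$.

The argument also gives a stronger statement, which combines (A) and (C) and allows arbitrary further commuting operators (Section 5).

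Several devices are borrowed, although we prove everything we use about them.

- Weighting the Cauchy kernel by a fractional power, taking square roots, summing dyadically and comparing resolvents at different points are adapted from the sectorial theory of Kalton and Weis [KW]. Weighted kernels also occur in [FM, B].
- Building dilations from square estimates goes back at least to Fröhlich and Weis [FW].
- Combining dilations through commutation is the idea of [AL, Lemma 4.1].
- Lemma 3 below is the standard quotient argument of similarity theory; see [P, Chapter 4].

## 2. Factoring the Cauchy kernel

Let $\Omega$ be either $\mathbb D$ or a polygon with $0\in\Omega\subset\mathbb D$ and $E\subset\partial\Omega$. Put $\Gamma=\partial\Omega$. We work under the condition
$$
\sigma(T)\subset\Omega\cup E,\qquad \|R(z,rT)\|\le\frac{M'}{\delta(z)}\quad(z\in\Gamma\setminus E,\ 0<r\le1). \tag{2}
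$$
Parts (A) and (B) need only $\Omega=\mathbb D$. In that case **(1) implies (2) with $M'=2M$.** Indeed, for $|z|=1$, $r<1$ and $\xi\in E$,
$$
\|R(z,rT)\|=\frac1r\|R(z/r,T)\|\le\frac{M}{\operatorname{dist}(z,rE)},\qquad |z-\xi|\le|z-r\xi|+(1-r)\le2|z-r\xi|.
$$
The case $r=1$ follows by continuity.

Let $\mu$ be arc length on $\Gamma$ plus a unit mass at each point of $E$.

**Lemma 1.** *Let $T$ be polynomially bounded and satisfy (2). There are functions $a,b:\Gamma\to B(H)$ such that:*

1. *each $a(z)$ commutes with every operator that commutes with $T$;*
2. *$x\mapsto a(\cdot)x$ and $y\mapsto b(\cdot)y$ are bounded maps from $H$ to $L^2(\mu;H)$;*
3. *for every polynomial $f$ and all $x,y\in H$,*
$$
\langle f(T)x,y\rangle=\int_\Gamma f(z)\,\langle a(z)x,b(z)y\rangle\,d\mu(z). \tag{3}
$$

*Proof.* Constants implied by $\lesssim$ depend only on $E$, $K$ and $M'$.

Polynomials are dense in the disc algebra $A(\mathbb D)$. Hence $f\mapsto f(T)$ extends to a homomorphism on $A(\mathbb D)$ of norm at most $K$, whose values commute with every operator that commutes with $T$. Put
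$$
p(w)=\prod_{\xi\in E}(1-\bar\xi w).
$$
Each factor has nonnegative real part on $\overline{\mathbb D}$. Taking principal powers factor by factor therefore defines $p^{1/2},p^{1/4}\in A(\mathbb D)$. Since the zeros of $p$ are simple, $\delta\lesssim|p|\lesssim\delta$ on $\overline{\mathbb D}$.

To each $z\in\Gamma\setminus E$ assign its nearest point $\xi\in E$, breaking ties by a fixed ordering of $E$, and the number $t\in\{2,1,\frac12,\frac14,\dots\}$ with
$$
t/2<|z-\xi|=\delta(z)\le t.
$$
This partitions $\Gamma\setminus E$ into Borel sets $\Gamma_{\xi,t}$. Each has length at most $2\pi t$, being part of a convex curve inside a disc of radius $t$. In particular, $\delta^{-1/2}$ is integrable for arc length.

**Step 1: Cauchy's formula.** For $h\in A(\mathbb D)$ and $0<r<1$, put $h_r(w)=h(rw)$. Since $\sigma(rT)\subset\Omega$, we have
$$
h_r(T)=\frac1{2\pi i}\int_\Gamma h(z)R(z,rT)\,dz.
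$$
This holds for polynomials, and then for all $h$ by density.

Let $f=pq$ be a polynomial vanishing on $E$, and take $h=p^{1/2}q$. By (2), the integrand is $O(\delta^{-1/2})$ uniformly in $r$. Also $h_r\to h$ uniformly as $r\to1$. By dominated convergence, the formula holds for $r=1$. Multiplying it by $p^{1/2}(T)$ gives
$$
f(T)=\int_{\Gamma\setminus E}f(z)k(z)\,|dz|,\qquad k(z)=\frac{\tau(z)}{2\pi i\,p^{1/2}(z)}\,p^{1/2}(T)R(z,T). \tag{4}
$$
Here $\tau=dz/|dz|$ is the unit tangent, with either value taken at a corner.

**Step 2: the factorization.** Define functions in $A(\mathbb D)$ by
$$
g_{\xi,t}(w)=\frac{t^{1/4}\,p^{1/4}(w)}{(t+1-\bar\xi w)^{1/2}}.
$$
For $z\in\Gamma_{\xi,t}$, put
$$
a(z)=t^{-1/2}g_{\xi,t}(T),\qquad c(z)=\frac{\tau(z)\,t^{1/2}}{2\pi i\,p^{1/2}(z)}\,(t+1-\bar\xi T)R(z,T).
$$
These operators commute, and $a(z)^2=t^{-1/2}p^{1/2}(T)(t+1-\bar\xi T)^{-1}$. Hence
$$
k(z)=a(z)\,c(z)\,a(z).
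$$
The middle factor is uniformly bounded. Indeed, $t\lesssim|p(z)|$, and
$$
(t+1-\bar\xi T)R(z,T)=\bar\xi I+(t+1-\bar\xi z)R(z,T)
$$
has norm at most $1+2tM'/\delta(z)\le1+4M'$. With $b(z)=c(z)^*a(z)^*$, we obtain
$$
\langle k(z)x,y\rangle=\langle a(z)x,b(z)y\rangle,\qquad \|b(z)y\|\lesssim\|a(z)^*y\|. \tag{5}
$$
On each $\Gamma_{\xi,t}$, the function $a$ is constant and $b$ is norm continuous away from corners. So both are measurable.

**Step 3: square integrability.** Fix $w\in\mathbb D$ and $\xi\in E$, and put $s=|1-\bar\xi w|$. Then $|p(w)|\lesssim s$. Since $\operatorname{Re}(1-\bar\xi w)\ge0$, we also have $|t+1-\bar\xi w|\ge\max(s,t)$. Therefore
$$
|g_{\xi,t}(w)|\lesssim\min(s/t,\,t/s)^{1/4}.
$$
Summing the geometric series over $t\le s$ and over $t>s$, and then summing over $\xi$, gives
$$
\sum_{\xi,t}|g_{\xi,t}(w)|\lesssim1\qquad(w\in\mathbb D).
$$
By polynomial boundedness, every finite sum $\sum\pm g_{\xi,t}(T)$ has norm $\lesssim1$. The same is true of its adjoint.

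For finitely many vectors $v_j\in H$, the parallelogram law says that $\sum\|v_j\|^2$ is the average of $\|\sum\pm v_j\|^2$ over all choices of signs. Since $\Gamma_{\xi,t}$ has length at most $2\pi t$, it follows that
$$
\int_{\Gamma\setminus E}\big(\|a(z)x\|^2+\|a(z)^*x\|^2\big)\,|dz|
\le2\pi\sum_{\xi,t}\big(\|g_{\xi,t}(T)x\|^2+\|g_{\xi,t}(T)^*x\|^2\big)\lesssim\|x\|^2.
$$
Together with (5), this gives the required bounds for $a$ and $b$ on $\Gamma\setminus E$.

**Step 4: the points of $E$.** For any polynomial $f$, Step 3 and the Cauchy–Schwarz inequality define $\Phi(f)\in B(H)$ by
$$
\langle\Phi(f)x,y\rangle=\int_{\Gamma\setminus E}f(z)\,\langle a(z)x,b(z)y\rangle\,|dz|.
$$
By (4) and (5), the linear map $f\mapsto f(T)-\Phi(f)$ vanishes whenever $f|_E=0$. It therefore depends only on $f|_E$. So there are operators $B_\xi\in B(H)$, independent of $f$, such that
$$
f(T)-\Phi(f)=\sum_{\xi\in E}f(\xi)B_\xi.
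$$
Set $a(\xi)=I$ and $b(\xi)=B_\xi^*$ for $\xi\in E$. All three assertions now hold. ∎

## 3. Proof of (A) and (B)

Let $X=X_1\times\dots\times X_n$ be a product of compact subsets of $\mathbb C$. Say that a commuting tuple $S=(S_1,\dots,S_n)$ *dilates to $X$* if there are commuting normal operators $V_j$ on a Hilbert space $L$, with $\sigma(V_j)\subset X_j$, and bounded maps $J:H\to L$, $Q:L\to H$ such that
$$
S^\alpha=QV^\alpha J\qquad(\alpha\in\mathbb N_0^n).
$$
We allow the empty tuple, with $L=H$ and $J=Q=I$. If $X=\mathbb T^n$, the $V_j$ are unitary. In general, the spectral theorem gives, for all polynomials $\phi$,
$$
\|\phi(S)\|\le\|Q\|\,\|J\|\sup_X|\phi|. \tag{6}
$$

**Lemma 2.** *Let $T$ be as in Lemma 1. If $S$ dilates to $X$ and each $S_j$ commutes with $T$, then $(T,S)$ dilates to $\Gamma\times X$.*

*Proof.* On $L^2(\mu;L)$, let $U$ be multiplication by $z$ and let each $V_j$ act pointwise. These are commuting normal operators, with spectra in $\Gamma$ and $X_j$ respectively. Define bounded maps $J_1,J_2:H\to L^2(\mu;L)$ by
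$$
(J_1x)(z)=Ja(z)x,\qquad (J_2y)(z)=Q^*b(z)y.
$$
Since $S^\alpha$ commutes with $a(z)$, formula (3) gives, for $l\ge0$,
$$
\langle U^lV^\alpha J_1x,J_2y\rangle=\int_\Gamma z^l\langle S^\alpha a(z)x,b(z)y\rangle\,d\mu(z)=\langle T^lS^\alpha x,y\rangle.
$$
Thus $T^lS^\alpha=J_2^*U^lV^\alpha J_1$. ∎

**Lemma 3.** *If $S$ dilates to $\mathbb T^n$, then $S$ is jointly similar to contractions.*

*Proof.* The closed subspace $N=\{v\in L:QV^\alpha v=0\text{ for all }\alpha\in\mathbb N_0^n\}$ is invariant under each $V_j$. Let $P$ be the orthogonal projection onto $N^\perp$.

Since $QJ=I$ and $Q$ vanishes on $N$, we have $QPJ=I$. Thus $PJ$ is bounded below, and $W=(J^*PJ)^{1/2}$ is invertible, with $\|Wx\|=\|PJx\|$.

The dilation identity gives $JS_jx-V_jJx\in N$, and invariance of $N$ gives $PV_j=PV_jP$. Hence
$$
\|WS_jx\|=\|PJS_jx\|=\|PV_jPJx\|\le\|PJx\|=\|Wx\|.\qquad∎
$$

**Proof of (A).** Andô's theorem ([An]; see [P, Theorem 1.2]) states that two commuting contractions dilate to $\mathbb T^2$, with $J$ an isometry and $Q=J^*$. Absorbing the similarity into $J$ and $Q$, we see that $(T_{d-1},T_d)$ dilates to $\mathbb T^2$.

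Adjoin $T_{d-2},\dots,T_1$ one at a time, using Lemma 2 with $\Gamma=\mathbb T$. This gives the dilation, and (6) gives the inequality. The last assertion follows because contractions are polynomially bounded, by von Neumann's inequality. ∎

**Proof of (B).** Start from the empty tuple, apply Lemma 2 a total of $d$ times with $\Gamma=\mathbb T$, and use Lemma 3. ∎

## 4. Proof of (C)

It remains only to find a polygon for which (2) holds. Any inscribed polygon with short sides, having the points of $E$ among its vertices, will do.

**Lemma 4.** *Given $E$ and $M\ge1$, there is a polygon $\Delta$ with $0\in\Delta\subset\mathbb D$ and $E\subset\partial\Delta$ such that (1) implies (2) for $\Omega=\Delta$ and $M'=5M$.*

*Proof.* Choose finitely many vertices on $\mathbb T$, including all points of $E$, so that each arc between consecutive vertices has length at most $2\arctan\frac1{2\pi M}$. Let $\Delta$ be the interior of their convex hull. Then $0\in\Delta$.

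Let $z\in\overline{\mathbb D}\setminus(\Delta\cup E)$ and $\zeta=z/|z|$. After a rotation, $\zeta=e^{i\theta}$ lies between consecutive vertices $e^{\pm i\beta}$, where $|\theta|\le\beta\le\arctan\frac1{2\pi M}$.

Since $z\notin\Delta$, we have $|z|\cos\theta\ge\cos\beta$. Since $E$ consists of vertices, $\delta(\zeta)\ge\frac2\pi(\beta-|\theta|)$. Therefore
$$
|z-\zeta|=1-|z|\le\frac{\cos\theta-\cos\beta}{\cos\theta}\le(\beta-|\theta|)\tan\beta\le\frac{\delta(\zeta)}{4M}.
$$
In particular, $\delta(z)\le\frac54\delta(\zeta)$, so $\zeta\notin E$.

We showed in Section 2 that $\|R(\zeta,rT)\|\le2M/\delta(\zeta)$ for $0<r\le1$. Hence $|z-\zeta|\,\|R(\zeta,rT)\|\le\frac12$. By the Neumann series, $z-rT$ is invertible and
$$
\|R(z,rT)\|\le\frac{4M}{\delta(\zeta)}\le\frac{5M}{\delta(z)}.
$$
Taking $r=1$ also shows that $\sigma(T)\subset\Delta\cup E$. ∎

**Proof of (C).** Choose $E$ and $M$ common to $T_1,\dots,T_d$, and take $\Delta$ from Lemma 4. Starting from the empty tuple, Lemma 2 shows that $(T_1,\dots,T_d)$ dilates to $(\partial\Delta)^d$. Now apply (6). ∎

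## 5. A stronger statement

**Corollary.** *Let $T=(T_1,\dots,T_m)$ be a commuting tuple of polynomially bounded operators of polygonal type. There are a polygon $\Delta\subset\mathbb D$ and a constant $C$ such that the following hold for every commuting tuple $S$ that commutes with $T$.*

1. *If $S$ dilates to $X$, then $(T,S)$ dilates to $(\partial\Delta)^m\times X$.*
2. *With no further assumption on $S$, every polynomial $\phi$ satisfies*
$$
\|\phi(T,S)\|\le C\sup_{z\in\Delta^m}\|\phi(z,S)\|.
$$

*Proof.* The first assertion follows from Lemmas 4 and 2.

For the second, apply Lemma 1 to $T_k$ with $\Gamma=\partial\Delta$. Let $F(z)=\sum_l z^lF_l$ be a polynomial whose operator coefficients commute with $T_k$. By (3),
$$
\Big\langle\sum_l T_k^lF_lx,y\Big\rangle=\int_{\partial\Delta}\langle F(z)a(z)x,b(z)y\rangle\,d\mu(z).
$$
The Cauchy–Schwarz inequality gives $\|\sum_lT_k^lF_l\|\le C_k\sup_{z\in\Delta}\|F(z)\|$, with $C_k$ independent of $F$. Apply this to the first $m$ variables of $\phi$ in turn. ∎

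In particular, the inequality in (A) holds with $\Delta^{d-2}\times\mathbb D^2$ in place of $\mathbb D^d$. Moreover, any tuple that satisfies a generalized von Neumann inequality still satisfies one after commuting, polynomially bounded operators of polygonal type are adjoined.
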